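# An explicit Wolff potential for two-weight trace inequalities with $0<q<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $L^p(\sigma)\to L^q(\mu)$ boundedness of positive dyadic operators for $0<q<1<p<\infty$ by the integrability of one explicit potential. The kernel and both measures are arbitrary. This removes the oscillation hypothesis from the trace theorem of Cascante, Ortega and Verbitsky in the last range with $p>1$ where no general explicit criterion was known. It solves, for $p>1$, a problem of Hänninen and Verbitsky, and we answer their second problem in the negative. We also obtain explicit criteria for radial kernels, and for maximal and $\ell^s$-valued operators.

## 1. Introduction

Let $\sigma,\mu$ be locally finite Borel measures on $\mathbb R^n$, let $\mathcal D$ be a dyadic grid, and let $K:\mathcal D\to[0,\infty)$. All sums and suprema over cubes are restricted to cubes of positive $\sigma$-measure. We use $0\cdot\infty=0$ and $\sup\emptyset=0$. Put $\lambda_Q=K(Q)\sigma(Q)$ and $\langle f\rangle_Q=\sigma(Q)^{-1}\int_Qf\,d\sigma$. For $f\ge0$ define
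$$Tf=\sum_Q\lambda_Q\langle f\rangle_Q1_Q,\qquad \rho_S=\sum_{Q\subseteq S}\lambda_Q1_Q .$$
In the notation of [COV1], $\rho_S=\sigma(S)\overline K(S)$. We write $\|T\|$ for the norm from $L^p(\sigma)$ to $L^q(\mu)$. For $q<p$ set
$$r=\frac{pq}{p-q},\qquad \theta=\frac{q(p-1)}{p-q}.$$
Implicit constants depend only on $p,q$ unless stated otherwise.

### Known results

For $p>1$ and $\gamma>0$, let
$$W_\gamma=\sum_Q\lambda_Q\Big(\frac{\mu(Q)\Lambda_{\gamma,Q}}{\sigma(Q)}\Big)^{\frac1{p-1}}1_Q,\qquad \Lambda_{\gamma,Q}=\Big(\frac1{\mu(Q)}\int_Q\rho_Q^\gamma\,d\mu\Big)^{1/\gamma},$$
omitting cubes with $\mu(Q)=0$. Then $W_1$ is the Wolff potential of [COV1].

- Cascante, Ortega and Verbitsky proved that $T$ is bounded if and only if $W_1\in L^\theta(\mu)$, under the hypothesis
$$\sup_Q\rho_Q\le C\inf_Q\rho_Q\quad\text{for all }Q.\tag{DLBO}$$
They treated $1\le q<p$ in [COV1], and $0<q<p$, $p>1$ in [COV2]. For $q=1$ the hypothesis is not needed. Their theorems for radial kernels assume that $\sigma$ is doubling and that a continuous analogue (LBO) holds.
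- For $1<q<p$, Tanaka [T] removed (DLBO) by adding a dual Wolff condition; see also [HHL]. The range $1<p\le q$ is settled in [NTV, LSU].
- For $0<q<1<p$, the general characterizations [CO, HV1] quantify over auxiliary families of coefficients. An explicit criterion is known when $\sigma$ and $\mu$ are mutually $A_\infty$ [HV2].
- In the same range, Hänninen and Verbitsky [HV1, Theorem 1.3] showed that $W_\gamma\in L^\theta(\mu)$ is sufficient but not necessary for $\gamma\ge1$. It is necessary but not sufficient for $\gamma<q$, and it is not necessary for $q\le\gamma<1$.

Hänninen and Verbitsky asked whether boundedness for $0<q<1\le p$ has an explicit integral characterization [HV1, Problem 1.4]. They also asked whether $W_\gamma\in L^\theta(\mu)$ is sufficient for some $\gamma\in[q,1)$ [HV1, Problem 1.5]. To my knowledge, both problems have remained open.

### New results

For $0<q<1$ and $0\le l\le\infty$, define the truncated integrals
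$$D_S(l)=\frac1{\sigma(S)}\int_S\rho_S(y)^q\min\{l,\rho_S(y)\}^{1-q}\,d\mu(y).$$
For $p>1$, define the potential
$$\mathcal W(x)=\sum_{Q\ni x}\lambda_Q\,\sup_{S\supseteq Q}D_S\big(\rho_S(x)\big)^{\frac1{p-1}}.$$

**Theorem 1.** *Let $0<q<1<p<\infty$. For arbitrary $K,\sigma,\mu$,*
$$\|T\|^r\simeq\int\mathcal W^{\,\theta}\,d\mu .$$

With the results above, this gives an explicit criterion for all $1<p<\infty$ and $0<q<\infty$.

Next let $k:(0,\infty)\to[0,\infty)$ be nonincreasing, put $k(0)=k(0+)$, and let $T_kf(x)=\int k(|x-y|)f(y)\,d\sigma(y)$. Fix $3^n$ dyadic grids $\mathcal D^j$ such that every ball lies in a cube of comparable size from one of them (the standard one-third trick).

**Theorem 2.** *Let $0<q<1<p<\infty$.*

*(a) Suppose $\sigma$ is doubling, with $k$ and $\mu$ arbitrary. Put*
$$\bar k_R(y)=\frac1{\sigma(B(y,R))}\int_0^Rk(t)\sigma(B(y,t))\frac{dt}t,$$
$$d(x,R)=\int_{B(x,R)}\bar k_R(y)^q\min\{\bar k_R(x),\bar k_R(y)\}^{1-q}\,d\mu(y),$$
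$$\mathbf W(x)=\int_0^\infty k(t)\sigma(B(x,t))\sup_{R\ge t}d(x,R)^{\frac1{p-1}}\frac{dt}t .$$
*Then $\|T_k\|^r\simeq\int\mathbf W^\theta d\mu$.*

*(b) Suppose $k(t)\le Ck(2t)$ and $k(t)\to0$ as $t\to\infty$, with $\sigma$ and $\mu$ arbitrary. Let $\mathcal W^j$ be the potential on $\mathcal D^j$ for $K(Q)=k(\ell(Q))-k(2\ell(Q))$, where $\ell(Q)$ is the side length. Then $\|T_k\|^r\simeq\sum_j\int(\mathcal W^j)^\theta d\mu$.*

*The constants also depend on $n$ and on the respective doubling constant.*

Part (a) does not assume (LBO). Part (b) covers Riesz potentials with two arbitrary measures.

The potential $\mathcal W$ differs from $W_1$ by a truncation and a supremum. The truncation cannot be omitted, since $W_1\in L^\theta(\mu)$ is not necessary. The next theorem shows that the supremum cannot be omitted either, and it answers [HV1, Problem 1.5]. Put
$$\mathcal W^\flat(x)=\sum_{Q\ni x}\lambda_QD_Q(\rho_Q(x))^{\frac1{p-1}}.$$

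**Theorem 3.** *Let $0<q<1<p<\infty$ and let $\mu$ be Lebesgue measure on $\mathbb R$. There are $K$ and an absolutely continuous $\sigma$ such that $T$ is unbounded, although $\mathcal W^\flat\in L^\theta(\mu)$ and $W_\gamma\in L^\theta(\mu)$ for every $0<\gamma<1$.*

The proof of Theorem 1 also treats a multiplier problem with $p\le1$. Let $N=N(\lambda;p,q)$ be the least constant in
$$\Big\|\sum_Q\lambda_Qb_Q1_Q\Big\|_{L^q(\mu)}\le N\Big\|\sup_Qb_Q1_Q\Big\|_{L^p(\sigma)},\qquad b_Q\ge0 .$$
For $p>1$ it is well known that
$$N\le\|T\|\le p'N.\tag{1}$$
For the first inequality take $f=\sup_Qb_Q1_Q$. For the second take $b_Q=\langle f\rangle_Q$ and use the dyadic maximal theorem.

**Theorem 4.** *Let $0<q<p\le1$. Then $N^r\simeq\int V^q\,d\mu$, where*
$$V(x)^{p-q}=\sup_{S\ni x}\ \sup_{0<l<\rho_S(x)}l^{p-1}D_S(l).$$

Finally, let $T^{(\infty)}f=\sup_Q\lambda_Q\langle f\rangle_Q1_Q$ and $\rho_Q^*=\sup_{R\subseteq Q}\lambda_R1_R$.

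**Theorem 5.** *Let $1<p<\infty$ and $0<q<p$. Then*
$$\|T^{(\infty)}\|^r\simeq\int\sup_{Q\ni x}\lambda_Q^q\Big(\frac1{\sigma(Q)}\int_Q(\rho_Q^*)^q\,d\mu\Big)^{\frac q{p-q}}d\mu(x).$$

The bound $\lesssim$ is [HV2, Proposition 2.1(i)], and the new part is $\gtrsim$. In [HV2], necessity was obtained only after lowering the local exponent $q$ to $q-\varepsilon$. The earlier general characterizations [V, HHL] quantify over families of cubes or sets.

These theorems also cover $T^{(s)}f=\big(\sum_Q\lambda_Q^s\langle f\rangle_Q^s1_Q\big)^{1/s}$ for $p>1$ and $0<q<p$. The argument for (1) gives $\|T^{(s)}\|\simeq N(\lambda^s;p/s,q/s)^{1/s}$; compare [CO, Lemma 2.1]. So Theorem 1 gives an explicit criterion for $q<s<p$, and Theorem 4 gives one for $p\le s<\infty$. The case $s\le q$ follows from [COV1, T].

For $T$ on $L^1(\sigma)$, I do not obtain a closed formula. Section 6 gives a recursive one.

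## 2. Proof of Theorems 1 and 4

Throughout this section $0<q<1$ and $q<p<\infty$. If $p>1$, put
$$\beta=\frac{1-q}{p-1},\qquad V=\mathcal W^{1/(1+\beta)},$$
so that $V^q=\mathcal W^\theta$. By (1), both theorems assert that $N^r\simeq\int V^q\,d\mu$.

Restrict all sums and suprema, including those defining $\rho_S$, to a finite family of cubes. As the family increases to the full one, the resulting $N$, $\rho_S$, $D_S(l)$, $D_S(\rho_S(x))$ and $V$ increase to the original quantities, by monotone convergence. We may therefore assume that **the family of cubes is finite**.

We construct a nearly extremal family $(A_Q)$ by solving one scalar equation on each cube. We then compare $\sum\lambda_QA_Q1_Q$ with $V$, using the classical device of principal cubes.

### Elementary inequalities

For $t\ge0$, let $\varphi(t,w)=w(t+w)^{q-1}$ if $w>0$, and $\varphi(t,0)=0$. This function is nonincreasing in $t$, continuous in $w$, and at most $w^q$. For nonnegative $t,v_i$ with finite sum,
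$$\Big(t+\sum v_i\Big)^q\le t^q+\sum\varphi(t,v_i).\tag{2}$$
To see this, write the left side as $(t+\sum v_i)(t+\sum v_i)^{q-1}$ and expand the first factor.

If $w_1,\dots,w_m>0$ and $z_i=w_1+\dots+w_i$, comparison with integrals gives
$$\sum w_iz_i^{q-1}\le\frac{z_m^q}q,\qquad \sum w_iz_i^\beta\ge\frac{z_m^{1+\beta}}{1+\beta}\quad(\beta\ge0).\tag{3}$$

For $\xi,\eta>0$ and $t\ge0$,
$$\min\{1,\xi/\eta\}\le\frac{t+\xi}{t+\eta}.\tag{4}$$
In the other direction,
$$\frac{t+\xi}{t+\eta}\le2\min\{1,\xi/\eta\}\qquad\text{if }\ \eta\le\xi\le t\ \text{ or }\ t\le\xi\le\eta.\tag{5}$$

Finally, for $a,l>0$ and $w=a\rho_S$, the definition of $D_S$ reads
$$a\,\sigma(S)D_S(l)=\int_{\{w>0\}}w\,\min\{1,al/w\}^{1-q}\,d\mu.\tag{6}$$

### The construction

We define numbers $t_Q,a_Q,A_Q$ from the largest cubes downwards. Put
$$t_Q=\sum_{S\supsetneq Q}\lambda_SA_S .$$
Let $a_Q$ be the largest $a\ge0$ with $a^p\sigma(Q)\le\int\varphi(t_Q,a\rho_Q)\,d\mu$. The set of such $a$ contains $0$ and is closed. It is bounded because $q<p$. By maximality and continuity,
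$$\int\varphi(t_Q,a\rho_Q)\,d\mu\le a^p\sigma(Q)\quad\text{for }a\ge a_Q,\quad\text{with equality at }a=a_Q.\tag{7}$$
Put $A_Q=\max_{S\supseteq Q}a_S$. When all these numbers are defined, set
$$u=\sum_Q\lambda_QA_Q1_Q,\qquad I=\int u^q\,d\mu<\infty .$$
Since $A_R\ge a_Q$ for $R\subseteq Q$,
$$t_Q+a_Q\rho_Q\le u\quad\text{on }Q.\tag{8}$$

Again going downwards, call $Q$ *principal* if $a_Q>0$ and $a_Q>2a_F$ for every principal $F\supsetneq Q$. In this section $F,F'$ denote principal cubes. The definition gives, for every $Q$ and $F$,
$$A_Q\le2\max_{F'\supseteq Q}a_{F'},\qquad\sum_{F'\supseteq Q}a_{F'}\le2A_Q,\qquad\sum_{F'\supseteq F}a_{F'}\le2a_F.\tag{9}$$
Put
$$w_F=a_F\rho_F,\qquad d\nu_F=\varphi(t_F,w_F)\,d\mu,\qquad P=\sum_Fa_F^p\sigma(F).$$
By (7), $\nu_F$ has total mass $a_F^p\sigma(F)$.

For $x\in F$ we have
$$\sum_{F'\supseteq F}w_{F'}(x)=\sum_{Q\ni x}\lambda_Q\sum_{F'\supseteq F\cup Q}a_{F'}\le2\big(t_F+w_F(x)\big).$$
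Here we used the second inequality of (9) when $Q\supsetneq F$, and the third when $Q\subseteq F$.

Now take any chain $F_1\supsetneq\dots\supsetneq F_m$ of principal cubes with $w_i:=w_{F_i}(x)>0$, and put $z_i=w_1+\dots+w_i$. The last estimate, (8) and (3) give
$$z_i\le2(t_{F_i}+w_i)\le2u(x),\qquad\sum_{i=1}^m\varphi(t_{F_i},w_i)\le\frac2q\,z_m^q.\tag{10}$$

### Step 1: $N^r\lesssim I$

Given $(b_Q)$, let $b^*=\sup_Qb_Q1_Q$. For $k\in\mathbb Z$, let $\mathcal E_k$ consist of the maximal cubes $E$ with $b_E>2^k$.

If $2^k<b_Q\le2^{k+1}$, then $Q\subseteq E$ for some $E\in\mathcal E_k$. If moreover $a_E>2^k$, then $b_Q\le2A_Q$. Hence
$$\sum_Q\lambda_Qb_Q1_Q\le2\Big(u+\sum_k\ \sum_{E\in\mathcal E_k,\ a_E\le2^k}2^k\rho_E\Big).$$
Apply (2) pointwise with $t=u(x)$. Then use $u\ge t_E$ on $E$, followed by (7). This gives
$$\int\Big(\sum_Q\lambda_Qb_Q1_Q\Big)^qd\mu\lesssim I+\sum_k\sum_{E\in\mathcal E_k}2^{kp}\sigma(E)\lesssim I+\|b^*\|_{L^p(\sigma)}^p .$$
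Normalize $\|b^*\|_{L^p(\sigma)}=1$ and apply this to $cb$ with $c>0$. We get $N^q\lesssim c^{-q}I+c^{p-q}$. Taking the infimum over $c$ gives $N^q\lesssim I^{1-q/p}$, that is, $N^r\lesssim I$.

### Step 2: $N^r\simeq I\simeq P$

Apply (10) to the chain of all $F$ with $w_F(x)>0$. This gives
$$P=\int\sum_F\varphi(t_F,w_F)\,d\mu\lesssim I.$$
By (9), $\|\sup_QA_Q1_Q\|_{L^p(\sigma)}^p\le2^pP$. Testing with $b=A$ therefore gives
$$I\lesssim N^qP^{q/p}.$$
Inserting $P\lesssim I$ yields $I\lesssim N^r$. Inserting instead $N^q\lesssim I^{1-q/p}$ yields $I\lesssim P$.

### Step 3: $V\lesssim u$

Let $a,l>0$ with $a\ge a_S$. By (6), (4) and (7),
$$D_S(l)\le\frac{(t_S+al)^{1-q}}{a\,\sigma(S)}\int\varphi(t_S,a\rho_S)\,d\mu\le a^{p-1}(t_S+al)^{1-q}.\tag{11}$$

Suppose $p>1$ and $x\in S$. Take $l=\rho_S(x)$ and let $a\downarrow a_S$. By (8),
$$D_S(\rho_S(x))\le a_S^{p-1}u(x)^{1-q},$$
and this is trivial if $\rho_S(x)=0$. Therefore $\mathcal W\le u^\beta\sum_Q\lambda_QA_Q1_Q=u^{1+\beta}$, so $V\le u$.

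Suppose $p\le1$ and $0<l<\rho_S(x)$. For $U>u(x)$, take $a=U/l$. By (8), $a\ge a_S$ and $t_S\le U$. So (11) gives $l^{p-1}D_S(l)\le2U^{p-q}$. Letting $U\downarrow u(x)$ gives $V\lesssim u$.

### Step 4: $P\lesssim\int V^q\,d\mu$

We first reverse (11) on a fixed proportion of each principal cube.

**Claim.** *For each principal $F$ there is a Borel set $G_F\subseteq\{w_F>0\}$ with $\nu_F(G_F)\ge\frac14a_F^p\sigma(F)$ such that*
$$D_F(\rho_F(x))\ge\tfrac18\,a_F^{p-1}\big(t_F+w_F(x)\big)^{1-q},\qquad x\in G_F.\tag{12}$$

*Proof.* One of the sets $\{0<w_F\le t_F\}$ and $\{w_F>t_F\}$ carries at least half the mass of $\nu_F$. Call it $X$. Let $h$ be a median of $w_F$ for $\nu_F|_X$. Then
$$X^+=X\cap\{w_F\ge h\},\qquad X^-=X\cap\{w_F\le h\}$$
each carry at least a quarter of the mass of $\nu_F$.

If $X$ is the first set, take $(G_F,Y)=(X^+,X^-)$. Otherwise take $(G_F,Y)=(X^-,X^+)$. In either case, for $x\in G_F$ and $y\in Y$, inequality (5) applies with $\xi=w_F(x)$, $\eta=w_F(y)$ and $t=t_F$. Restricting the integral in (6) to $Y$ gives
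$$a_F\sigma(F)D_F(\rho_F(x))\ge2^{q-1}\big(t_F+w_F(x)\big)^{1-q}\nu_F(Y).$$
This implies (12). ∎

Fix $x\in\bigcup_FG_F$. Let $F_1\supsetneq\dots\supsetneq F_m$ be the principal cubes with $x\in G_F$, and use the notation of (10). We show that $V(x)\gtrsim z_m$.

Suppose $p>1$. By (12) and (10),
$$D_{F_i}(\rho_{F_i}(x))^{\frac1{p-1}}\gtrsim c_i:=a_{F_i}z_i^\beta .$$
Since $c_{i+1}\ge2c_i$, every $Q\ni x$ satisfies
$$\max_{S\supseteq Q}D_S(\rho_S(x))^{\frac1{p-1}}\gtrsim\sum_{i:\,F_i\supseteq Q}c_i .$$
Multiply by $\lambda_Q$, sum over $Q\ni x$, and use (3):
$$\mathcal W(x)\gtrsim\sum_ic_i\rho_{F_i}(x)=\sum_iw_iz_i^\beta\gtrsim z_m^{1+\beta}.$$

Suppose $p\le1$. In the definition of $V$, take $S=F_m$ and let $l\uparrow\rho_{F_m}(x)$. By (12) and (10),
$$V(x)^{p-q}\ge\tfrac18w_m^{p-1}(t_{F_m}+w_m)^{1-q}\ge\tfrac18(t_{F_m}+w_m)^{p-q}\gtrsim z_m^{p-q}.$$

So $V(x)\gtrsim z_m$ in both cases. By (10), $\sum_F1_{G_F}\varphi(t_F,w_F)\lesssim V^q$ everywhere. Integrating,
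$$P\le4\sum_F\nu_F(G_F)\lesssim\int V^q\,d\mu .$$

Steps 2–4 give
$$N^r\simeq P\lesssim\int V^q\,d\mu\lesssim I\simeq N^r.$$
This proves Theorems 1 and 4. ∎

## 3. Proof of Theorem 2

**Part (b).** Let $T^j$ be the dyadic operator on $\mathcal D^j$. For $x\ne y$, its kernel telescopes to $k(\ell(Q))$, where $Q$ is the smallest cube of $\mathcal D^j$ containing $x$ and $y$. The kernel is $0$ if there is no such cube, and it is $k(0)$ if $x=y$.

Always $\ell(Q)\ge|x-y|/\sqrt n$, and for some $j$ we have $\ell(Q)\lesssim|x-y|$. The doubling of $k$ gives $T_kf\simeq\sum_jT^jf$ for $f\ge0$. Now apply Theorem 1.

**Part (a).** Here let $T^j$ and $\mathcal W^j$ correspond to $K(Q)=k(\ell(Q))$ on $\mathcal D^j$. Write $Q_i(x)$ for the cube of $\mathcal D^j$ of side $2^i$ containing $x$.

We first compare the operators, using a maximal function as in [COV2]. Let $\mathcal M$ be the uncentered maximal operator over balls with respect to $\sigma$. It is bounded on $L^p(\sigma)$ because $\sigma$ is doubling. The sets
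$$B(x,2^{i+1}),\qquad Q_i(x),\qquad\{y:2^{i-1}\le|x-y|<2^i\}$$
lie in $B(x,2^{i+1}\sqrt n)$ and have $\sigma$-measure comparable to that ball. Thus the integral of $f\ge0$ over any one of them is at most a constant times the integral of $\mathcal Mf$ over any other. A doubling measure on $\mathbb R^n$ has no atoms, so
$$T_kf(x)\le\sum_ik(2^i)\int_{B(x,2^{i+1})}f\,d\sigma\lesssim T^j(\mathcal Mf)(x).$$
Likewise,
$$T^jf(x)\lesssim\sum_ik(2^i)\int_{2^{i-1}\le|x-y|<2^i}\mathcal Mf(y)\,d\sigma(y)\le T_k(\mathcal Mf)(x).$$
Hence $\|T_k\|\simeq\|T^j\|$ for every $j$.

We next compare the potentials. Put $h_i(y)=\sum_{m\le i}k(2^m)\sigma(B(y,2^m))$. Doubling of $\sigma$ and monotonicity of $k$ give $h_i\le h_{i+1}\lesssim h_i$ and
$$\rho_{Q_i(y)}(y)\simeq h_i(y)\simeq\int_0^{2^i}k(t)\sigma(B(y,t))\frac{dt}t .$$
Consequently, as in [COV1, Section 3],
$$\rho_S(y)/\sigma(S)\simeq\bar k_R(y)\qquad\text{whenever }y\in S\text{ and }R\simeq\ell(S).\tag{13}$$

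By (13), $D_S(\rho_S(x))\lesssim d(x,2\sqrt n\,\ell(S))$ for $x\in S$. Also $\lambda_{Q_i(x)}\lesssim k(t)\sigma(B(x,t))$ for $2^{i-1}<t<2^i$. Integrating over these $t$ and summing over $i$ gives $\mathcal W^j\lesssim\mathbf W$.

Conversely, let $2^i\le t<2^{i+1}$ and $R\ge t$. Choose $j$ and $S\in\mathcal D^j$ with $B(x,R)\subseteq S$ and $\ell(S)\simeq R$. In that grid $S\supseteq Q_i(x)$, and
$$d(x,R)\lesssim D_S(\rho_S(x)),\qquad k(t)\sigma(B(x,t))\lesssim\lambda_{Q_i(x)}.$$
Hence $\mathbf W\lesssim\sum_j\mathcal W^j$. Theorem 1 completes the proof. ∎

## 4. Proof of Theorem 3

The example repeats rare large values so often that the operator detects their mean. The local $L^\gamma$ averages with $\gamma<1$ do not detect it.

**A block.** Fix an integer $L\ge1$ and put $M=2^L$. For a dyadic interval $F$ and $1\le j\le L$, let $F_j$ be its leftmost dyadic subinterval of length $2^{-j}|F|$.

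Let $\mathcal G_0=\{[0,1)\}$. Obtain $\mathcal G_{k+1}$ by dividing each $F\in\mathcal G_k$ into $M$ equal intervals and discarding $F_L$. We use only the generations $0\le k<M$, for which
$$\tfrac14\le(1-1/M)^k=\sum_{F\in\mathcal G_k}|F|\le1 .$$
The intervals $F_L$, over all these generations, are pairwise disjoint.

For $F\in\mathcal G_k$, give $F_L$ the $\sigma$-mass $2^{-k}|F|$, uniformly distributed. There is no other $\sigma$-mass. Summing a geometric series gives
$$2^{-k}|F|\le\sigma(F_j)\le2^{1-k}|F| .$$
Set $\lambda_{F_j}=2^{j-k/p}$ for $F\in\mathcal G_k$ and $1\le j\le L$. Let all other coefficients vanish. Define
$$Y_k=\sum_{F\in\mathcal G_k}\sum_{j=1}^L2^j1_{F_j},\qquad Y=\sum_{k<M}Y_k .$$
Then $ML/4\le\int Y\le ML$.

**The norm.** We have $\int Y_k^2\le\sum_{j\le L}4^{j+1}2^{-j}\le8M$. If $k<k'$, then on each interval of $\mathcal G_{k'}$ the function $Y_k$ is constant and $Y_{k'}$ has mean $L$. Hence $\int Y_kY_{k'}\le L^2$, and
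$$\int Y^2\le9(ML)^2.$$
Hölder's inequality, interpolating $L^1$ between $L^q$ and $L^2$, now gives $\|Y\|_q\gtrsim ML$.

Let $f=2^{k/p}$ on $F_L$ for $F\in\mathcal G_k$. Then $\|f\|_{L^p(\sigma)}^p\le M$ and $\langle f\rangle_{F_j}\ge2^{k/p}/2$. So $Tf\ge Y/2$. Since $\theta=r/p'$,
$$\|T\|^r\gtrsim M^\theta L^r.\tag{14}$$

**The potentials.** Let $0<\gamma<1$ and $Q=F_j$ with $F\in\mathcal G_k$. By subadditivity of $t\mapsto t^\gamma$,
$$\Lambda_{\gamma,Q}^\gamma\le2^{-k\gamma/p}\sum_{i\ge j}2^{i\gamma}2^{j-i}+\sum_{k'>k}2^{-k'\gamma/p}\sum_{i\ge1}2^{i(\gamma-1)}\lesssim_\gamma\lambda_Q^\gamma .$$
Thus $|Q|\Lambda_{\gamma,Q}/\sigma(Q)\lesssim_\gamma2^{k/p'}$. It follows that $W_\gamma\lesssim_\gamma Y$, and so $\int W_\gamma\lesssim_\gamma ML$.

For $\mathcal W^\flat$, take $\gamma=\max\{q,1/p\}<1$. Since $\eta^q\min\{\xi,\eta\}^{1-q}\le\eta^\gamma\xi^{1-\gamma}$,
$$D_Q(\rho_Q(x))\le\frac{|Q|\Lambda_{\gamma,Q}}{\sigma(Q)}\Big(\frac{\rho_Q(x)}{\Lambda_{\gamma,Q}}\Big)^{1-\gamma}.$$
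We have $(1-\gamma)/(p-1)\le\gamma$. So Jensen's inequality on each $Q$ gives $\int\mathcal W^\flat\le\int W_\gamma$.

The potentials are supported in $[0,1)$, and $\theta<1$. Hence
$$\int(\mathcal W^\flat)^\theta\lesssim(ML)^\theta,\qquad\int W_\gamma^\theta\lesssim_\gamma(ML)^\theta\quad(0<\gamma<1).\tag{15}$$

**Gluing.** For $i\ge1$, place the block with $L=2^i$ in $[i,i+1)$. Multiply its coefficients by $c_i$, where $c_i^r=M^{-\theta}L^{-(r+\theta)/2}$. The left sides of (14) and (15) are homogeneous of degree $r$ in $\lambda$, and distinct blocks do not interact.

Since $r>\theta$, the total potential integrals are at most $C_\gamma\sum_i2^{-i(r-\theta)/2}<\infty$. On the other hand, $\|T\|^r\gtrsim2^{i(r-\theta)/2}$ for every $i$. ∎

## 5. Proof of Theorem 5

By [HV2, Proposition 2.1(i)], only $\gtrsim$ needs proof. By monotone convergence, we may again assume that the family of cubes is finite. Put
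$$h_Q=\Big(\frac1{\sigma(Q)}\int(\rho_Q^*)^q\,d\mu\Big)^{\frac1{p-q}},\qquad\text{so that}\qquad h_Q^p\sigma(Q)=\int(h_Q\rho_Q^*)^q\,d\mu .$$
We must bound $\int\sup_Q(\lambda_Qh_Q)^q1_Q\,d\mu$.

Going downwards, select $Q$ if $\lambda_Qh_Q>2\tau_Q$, where
$$\tau_Q=\sup\{h_F\lambda_R:\ F\text{ selected},\ F\supsetneq Q,\ Q\subseteq R\subseteq F\}.$$
With $F$ ranging over the selected cubes, put
$$v=\sup_Fh_F\rho_F^*,\qquad f=\sup_Fh_F1_F .$$
Then $v\le T^{(\infty)}f$, and $\tau_Q\le v$ on $Q$. So $\lambda_Qh_Q\le2v$ on $Q$, whether or not $Q$ is selected.

Let $F'\subsetneq F$ be selected. Then $\lambda_{F'}h_{F'}>2\tau_{F'}\ge2\lambda_{F'}h_F$, so $h_{F'}>2h_F$. Consequently, on $F'$,
$$h_F\rho_F^*\le\max\{\tau_{F'},h_F\rho_{F'}^*\}\le\tfrac12h_{F'}\rho_{F'}^* .$$
Summing a geometric series at each point gives $\sum_F(h_F\rho_F^*)^q\lesssim v^q$. Hence
$$\|f\|_{L^p(\sigma)}^p\le\sum_Fh_F^p\sigma(F)\lesssim\int v^q\,d\mu\le\|T^{(\infty)}\|^q\|f\|_{L^p(\sigma)}^q .$$
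It follows that $\int v^q\,d\mu\lesssim\|T^{(\infty)}\|^r$, as required. ∎

## 6. The endpoint $L^1(\sigma)$

At $p=1$ the equivalence (1) is unavailable, so Theorem 4 does not give $\|T\|$. The norm is the supremum of the norms for finite families of cubes. These can be computed, up to constants, by one scalar equation per cube.

**Proposition 6.** *Let $0<q<1$ and let the family of cubes be finite. From the smallest cubes upwards, let $m_Q$ be the largest nonnegative solution of*
$$m_Q=\int\Big(\sum_{R\subseteq Q}K(R)m_R1_R\Big)^qd\mu .$$
*Let $m$ be the sum of $m_Q$ over the maximal cubes. Then $\|T\|_{L^1(\sigma)\to L^q(\mu)}\simeq m^{(1-q)/q}$.*

*Proof.* As a function of the unknown $m_Q$, the right side is nonnegative, continuous and $o(m_Q)$ at infinity. So a largest solution exists. It is positive if $K(Q)\mu(Q)>0$. In particular, $m=0$ forces $\|T\|=0$, so assume $m>0$.

Let $e_Q=m_Q-\sum m_{Q'}$, where $Q'$ runs over the maximal cubes strictly inside $Q$. The defining equation shows that $e_Q\ge0$. The function $f=\sum_Qe_Q1_Q/\sigma(Q)$ satisfies $\|f\|_{L^1(\sigma)}=m$ and $\int_Qf\,d\sigma\ge m_Q$. Thus $\int(Tf)^q\,d\mu\ge m$, which gives the lower bound.

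Conversely, let $f\ge0$ with $\|f\|_{L^1(\sigma)}=m$. Let $\mathcal E_k$ consist of the maximal cubes $E$ with $\int_Ef\,d\sigma>2^km_E>0$. These cubes are disjoint, so $\sum_{E\in\mathcal E_k}m_E\le m\min\{1,2^{-k}\}$. Also, $\mu$-almost everywhere,
$$Tf\le\sum_{k\in\mathbb Z}2^{k+1}\sum_{E\in\mathcal E_k}\sum_{R\subseteq E}K(R)m_R1_R .$$
By subadditivity of $t\mapsto t^q$ and the defining equation,
$$\int(Tf)^q\,d\mu\le m\sum_{k\in\mathbb Z}2^{(k+1)q}\min\{1,2^{-k}\}\lesssim m .$$
This gives the upper bound. ∎

## References

- **[CO]** C. Cascante, J. M. Ortega, *Two weight norm inequalities for vector-valued operators*, arXiv:1506.06901.
- **[COV1]** C. Cascante, J. M. Ortega, I. E. Verbitsky, *Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels*, Indiana Univ. Math. J. 53 (2004), 845–882.
- **[COV2]** C. Cascante, J. M. Ortega, I. E. Verbitsky, *On $L^p$–$L^q$ trace inequalities*, J. London Math. Soc. 74 (2006), 497–511; arXiv:math/0611378.
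- **[HHL]** T. S. Hänninen, T. P. Hytönen, K. Li, *Two-weight $L^p$–$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$*, Potential Anal. 45 (2016); arXiv:1412.2593.
- **[HV1]** T. S. Hänninen, I. E. Verbitsky, *Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$*, Indiana Univ. Math. J. 69 (2020); arXiv:1706.08657. Numbering follows the arXiv version.
- **[HV2]** T. S. Hänninen, I. E. Verbitsky, *On two-weight norm inequalities for positive dyadic operators*, Potential Anal. 55 (2021); arXiv:1809.10800. Numbering follows the arXiv version.
- **[LSU]** M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.
- **[NTV]** F. Nazarov, S. Treil, A. Volberg, *The Bellman functions and two-weight inequalities for Haar multipliers*, J. Amer. Math. Soc. 12 (1999), 909–928.
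- **[T]** H. Tanaka, *A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case*, Potential Anal. 41 (2014); arXiv:1302.4164.
- **[V]** I. E. Verbitsky, *Weighted norm inequalities for maximal operators and Pisier's theorem on factorization through $L^{p\infty}$*, Integral Equations Operator Theory 15 (1992), 124–153.
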